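\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\k}{\Bbbk}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
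\newcommand{\Pf}{\noindent {\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Massey products and tangent lines]{Triple Massey products and tangent lines to canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10; Secondary 14F08, 14H60, 55S30}
\keywords{$A_\infty$-structure, Massey products, canonical curve, normal bundle}

\begin{document}

\begin{abstract}
Let $C$ be a generic curve of genus $g$ with $n\le g$ generic marked points. We ask when
$(C,p_1,\ldots,p_n)$ is determined by the class of the product $m_3$ on the $\Ext$-algebra of
$\OO_C\oplus\OO_{p_1}\oplus\ldots\oplus\OO_{p_n}$. Fisette and Polishchuk showed that this is so
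for $n=g\ge 6$ in characteristic zero. In any characteristic $\neq 2$ we prove that $m_3$ determines
the pointed curve up to finitely many possibilities if and only if $g(2n-g)\ge 3(g+n-1)$, and that it
determines it uniquely if $2n\ge g+6$ and $(g,n)\neq(8,7)$. For $2n\ge g+7$ the marked points of the
canonical model and the tangent lines at them already suffice. In particular, $g$ points and their
tangent lines determine a generic curve exactly when $g\ge 7$, which answers a question of Fisette and
Polishchuk.
\end{abstract}

\maketitle

\centerline{\sc Introduction}

\medskip

Fix a smooth projective curve $C$ of genus $g\ge 3$ and $n\le g$ distinct points on it with
$h^0(p_1+\ldots+p_n)=1$. The algebra
$$E_{g,n}=\Ext^*(G,G),\qquad G=\OO_C\oplus\OO_{p_1}\oplus\ldots\oplus\OO_{p_n},$$
is the same for all such data, so the curve is visible only in the higher products of the natural
$A_\infty$-structure. The first of these, $m_3$, defines a Hochschild cohomology class. We show that
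this class amounts to $n$ triple Massey products, one for each marked point. Thus we get a map
$\al_{g,n}$ on the moduli space of pointed curves. In the canonical embedding it records the points $p_i$,
the tangent lines at them, and $n-1$ further scalars. Forgetting the scalars gives a second map
$\tau_{g,n}$ (see Section \ref{maps-sec}).

For $n=g$, Fisette and Polishchuk proved that in characteristic zero $\al_{g,g}$ is birational onto its
image for $g\ge 6$ and dominant for $g\le 5$ (see \cite[Thms.\ 3.2.1 and 5.2.2]{FP}). Both proofs use a
computer. They also asked whether the points and tangent lines alone determine a generic curve for large $g$,
and noted that this requires $g\ge 7$ (see \cite[Rem.\ 3.3.5]{FP}). Later Polishchuk \cite{P1}, \cite{P2}
identified moduli of curves with $n\ge g$ marked points with moduli of entire $A_\infty$-structures.
We know of no later improvement of the theorem about $m_3$, and of no earlier reconstruction result of
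this kind for $n<g$.

We show that about $g/2$ points are enough. Our results hold in every characteristic $\neq 2$ and need
no machine calculations. First, $\al_{g,n}$ always has maximal rank: it is generically finite if
$$g(2n-g)\ge 3(g+n-1),$$
and otherwise it is dominant with fibers of positive dimension. For $g\ge 9$ the inequality means that
$2n\ge g+5$. Second, $\al_{g,n}$ is birational onto its image whenever $2n\ge g+6$ and $(g,n)\ne(8,7)$
(see Theorem \ref{alpha-thm}). Setting $n=g$ one recovers both theorems of \cite{FP}. Third, $\tau_{g,n}$ is
generically finite if and only if $2n\ge g+6$ and $g\ge 7$, and it is birational onto its image for
$2n\ge g+7$ (see Theorem \ref{tau-thm}). Hence the question of \cite{FP} has a positive answer in the
whole range $g\ge 7$ (see Corollary \ref{question-cor}).

The bounds for birationality are optimal for $\al_{g,n}$ when $g$ is even and $\neq 8$, and for $\tau_{g,n}$
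when $g$ is odd. In the other cases there is at most one value of $n$ for which we prove
generic finiteness but do not determine the degree (see Remark \ref{open-rem}).

The tangent maps are governed by the bundle $N_C(-2p_1-\ldots-2p_n)$, where $N_C$ is the normal bundle
of the canonical curve. Twists of $N_C$ by generic line bundles are understood by the work of Stevens
\cite{Stevens} and of Larson and Vogt \cite{LV}. However, our twist is not generic for $n<g$, and
$\al_{g,n}$ imposes further conditions. We use the reducible curve studied in \cite{LV} and by Coskun, Larson
and Vogt in \cite{CLV}, together with two observations. One is that a generic line bundle on this curve is a
limit of our special line bundles. The other is that when a marked point moves into a node, the extra
condition turns into an elementary modification of the normal bundle.

To pass from finiteness to birationality we slide one marked point along $C$ and view $C$ as the envelope of
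the other curves with the same invariants. This is in the spirit of the infinitesimal criteria for
identifiability of secant varieties in \cite{CC} and \cite{CM}. Genera $6$ and $7$ need separate arguments,
based on Mukai's descriptions of these curves. A different reconstruction problem, from the $2g-2$ points of a
hyperplane section of the canonical curve, is treated by R\'ios Ortiz in \cite{RO}.

In Section \ref{rat-sec} we define the two maps, state the theorems and describe the tangent maps.
Section \ref{normal-sec} contains the vanishing results for normal bundles and the computation of the
generic ranks. Birationality is proved in Section \ref{recon-sec}.

\medskip

\noindent
{\it Notation and conventions}. The ground field $\k$ is algebraically closed of characteristic $\neq 2$.
We assume that $g\ge 3$ and $1\le n\le g$. We write $\P(V)$ for the space of lines in $V$, and $N_C$ for the normal
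bundle of $C$ in the ambient projective space. A map is called generically finite if it is generically
finite onto its image.

\section{Rational maps associated with $m_3$}\label{rat-sec}

\subsection{Hochschild cohomology}

As in \cite[Sec.\ 1.1]{FP}, choose generators $A_i\in\Hom(\OO_C,\OO_{p_i})$ and
$B_i\in\Ext^1(\OO_{p_i},\OO_C)$, and set $Y_i=A_iB_i$, $X_i=B_iA_i$. Complete $X_1,\ldots,X_n$ to a basis
$X_1,\ldots,X_g$ of $H^1(C,\OO)$. The class of $m_3$ lies in $HH^3(E_{g,n})_{-1}$, where the subscript is the
internal degree.

\begin{prop}\label{Hoch-prop}
The map $c\mapsto (c(B_i,Y_i,A_i))_{i}$ induces an isomorphism
$$HH^3(E_{g,n})_{-1}\simeq\bigoplus_{i=1}^n H^1(C,\OO)/\lan X_i\ran.$$
\end{prop}

\Pf. For $n=g$ this is \cite[Prop.\ 1.3.3]{FP}. Steps 1 and 2 of that proof show that the map is well
defined and surjective, and they apply to any $n$. It remains to bound the dimension of the source by $n(g-1)$.

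The algebra $E_{g,n}$ is generated by $A_i$, $B_i$ and the loops $X_j$, $j>n$, with monomial relations
$$A_iB_iA_i,\quad B_iA_iB_i,\quad A_iB_{i'}\ (i\ne i'),\quad A_iX_j,\quad X_jB_i,\quad X_jX_{j'}.$$
In Bardzell's resolution (see \cite[Thm.\ 4.1]{Bardzell}, \cite[Sec.\ 1.2]{FP}) the second term is generated by
these relations. The third is generated by their minimal overlaps, namely
$$(A_iB_i)^2,\quad (B_iA_i)^2,\quad A_iB_iA_iB_{i'},\quad A_iB_{i'}A_{i'}B_{i'},\quad A_iB_iA_iX_j,\quad X_jB_iA_iB_i,$$
and the paths of length $3$ with a loop $X_j$ in the middle. Write $[w]^*b$ for the cochain sending the
generator $w$ to $b$ and the other generators to zero. Comparing degrees and endpoints, we see that the $3$-cochains
of internal degree $-1$ have the basis
$$[(A_iB_i)^2]^*Y_i,\qquad [(B_iA_i)^2]^*X_l\ \ (1\le l\le g),\qquad [A_iX_jB_i]^*Y_i\ \ (j>n).$$
The last element is, up to sign, the coboundary of $[A_iX_j]^*A_i$. The coboundaries of the $2n$ elements
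$[A_iB_iA_i]^*A_i$ and $[B_iA_iB_i]^*B_i$ lie in the span of the first two families. They are linearly independent,
as in Step 3 of the proof in \cite{FP}. Hence $\dim HH^3(E_{g,n})_{-1}\le n+ng-2n$.
\ed

\subsection{The maps $\al_{g,n}$ and $\tau_{g,n}$}\label{maps-sec}

Set $V=\k^g$ and $\P=\P(V)$. By a {\it canonical curve} we mean a connected nodal curve $C\sub\P$ of arithmetic genus
$g$, embedded by the complete linear system $|\om_C|$. Canonical curves form an open subscheme $\HH$ of the
Hilbert scheme. It is a $\PGL(V)$-torsor over an open substack of $\ov{\MM}_g$, so it is smooth and irreducible,
of dimension $\chi(N_C)=g^2+3g-4$. For a line bundle $M$ of degree $g+r$ on $C$ we have
\begin{equation}\label{chi-eq}
\chi(N_C\ot M^{-1})=6-(r-5)(g-2).
\end{equation}

Let $J$ be the variety of pairs $(p,\ell)$, where $\ell\sub\P$ is a line and $p\in\ell$. We identify such a pair with
the subscheme $Z\sub\ell$ of length $2$ supported at $p$. Let $\LL$ be the line bundle on $J$ with the fibers
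$T_p\ell\ot\OO(1)|_p$. Suppose that $Z\sub C$. Then there is a natural map $T_p\P/T_p\ell\to N_C|_p$, and by adjunction its
determinant lies in $T_p\ell\ot\om_C|_p$. An isomorphism $\om_C\simeq\OO_C(1)$, which is unique up to a scalar, turns
it into an element
$$\de(C,Z)\in\LL|_Z.$$
If $p$ is a node then $\de(C,Z)=0$. If $p$ is a smooth point then $\de(C,Z)$ is the tautological isomorphism
$\OO(-1)|_p\to T_pC$.

Let $\XX_n$ be the scheme of collections $(C,Z_1,\ldots,Z_n)$, where $C\in\HH$, the $Z_i\in J$ are disjoint subschemes of
$C$, and $C$ is smooth along $Z_n$. Let $\XX_n^\circ\sub\XX_n$ be the open subset where $C$ is smooth. There $Z_i=2p_i$, so
$\XX_n^\circ$ is a $\PGL(V)$-torsor over the nonhyperelliptic locus of $\MM_{g,n}$. Let
$\PP_n=\P(\LL_1\oplus\ldots\oplus\LL_n)$ be the projective bundle over $J^n$, where $\LL_i$ is pulled back from the $i$th factor.
We have equivariant morphisms
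\begin{align*}
\tau&:\XX_n\to J^n, &(C,Z_\bullet)&\mapsto Z_\bullet,\\
\al&:\XX_n\to\PP_n, &(C,Z_\bullet)&\mapsto \bigl(Z_\bullet,(\de_1:\ldots:\de_n)\bigr),
\end{align*}
where $\de_i=\de(C,Z_i)$. We denote their restrictions to $\XX_n^\circ$ by $\tau_{g,n}$ and $\al_{g,n}$.

Let us explain the relation with $m_3$. Identify $H^1(C,\OO)$ with $V$. By Proposition \ref{Hoch-prop}, the class of $m_3$ is given by
the Massey products $\mu_i=m_3(B_i,Y_i,A_i)\in V/\lan X_i\ran$. The graded automorphisms of $E_{g,n}$ fixing the idempotents
act on the collection $(X_i,\mu_i)$ through linear changes of coordinates in $V$ and the rescalings
$(X_i,\mu_i)\mapsto(\la_iX_i,\la_i^2\mu_i)$. By \cite[Sec.\ 3.3]{FP}, the point $p_i\in\P$ is the line $\lan X_i\ran$, and the
tangent vector
$$\de_i(X_i)\in T_{p_i}C\sub\Hom(\lan X_i\ran,V/\lan X_i\ran)$$
sends $X_i$ to $\mu_i$, up to a universal sign. So the pair $(X_i,\mu_i)$ up to rescaling is the same as the pair $(Z_i,\de_i)$. Thus,
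{\it the value of $\al_{g,n}$ up to projective transformations is the class of $m_3$ up to these automorphisms of $E_{g,n}$}.
For $n=g$ the map of quotients by $\PGL(V)$ is the rational map $\ov{\al}$ from $\MM_{g,g}$ to $\mathbb G_m^{g^2-2g}$ of
\cite[Sec.\ 3.2]{FP}.

Setting $r=2n-g$, we have
\begin{equation}\label{dim-eq}
\begin{aligned}
\dim\XX_n^\circ-\dim J^n&=6-(r-5)(g-2),\\
\dim\XX_n^\circ-\dim\PP_n&=6-(r-5)(g-2)-(n-1)=3(g+n-1)-g(2n-g).
\end{aligned}
\end{equation}
The second number is positive for $r\le 4$, equals $(9-g)/2$ for $r=5$, and is negative for $r\ge 6$.

\begin{thm}\label{alpha-thm}
(i) The map $\al_{g,n}$ is dominant if $g(2n-g)\le 3(g+n-1)$, and it is generically finite if $g(2n-g)\ge 3(g+n-1)$.

\noindent
(ii) If $2n\ge g+6$ and $(g,n)\neq(8,7)$ then $\al_{g,n}$ is birational onto its image.
\end{thm}

\begin{thm}\label{tau-thm}
(i) The map $\tau_{g,n}$ is generically finite if and only if $2n\ge g+6$ and $g\ge 7$.

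\noindent
(ii) If $2n\ge g+7$ then $\tau_{g,n}$ is birational onto its image.
\end{thm}

Parts (i) are proved in Section \ref{rank-sec} and parts (ii) in Section \ref{recon-sec}.

\begin{cor}\label{question-cor}
Embed a generic $(C,p_1,\ldots,p_g)\in\MM_{g,g}$ either by $|\om_C|$ or by $|2(p_1+\ldots+p_g)|$. The points $p_i$ and the
tangent lines at them, viewed up to projective transformations, determine $(C,p_1,\ldots,p_g)$ if and only if $g\ge 7$.
\end{cor}

\Pf. For $|\om_C|$ this is Theorem \ref{tau-thm} with $n=g$. Write $\mu_i=\sum_{j\ne i}\al_{ij}X_j$. By
\cite[Props.\ 3.3.1 and 3.3.3]{FP}, each of the two configurations is equivalent to the matrix $(\al_{ij})$ taken up to
independent rescalings of its rows and columns. So they carry the same information.
\ed

\subsection{The tangent maps}

Let $C$ be a canonical curve. At a node $x$ there is a natural surjection $t_x:N_C\to T^1_x$ onto the one-dimensional space of
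first-order deformations of the node. For a set $S$ of nodes put
$$N_C^S=\ker\Bigl(N_C\to\bigoplus_{x\in S}T^1_x\Bigr).$$
If $C$ is given near $x$ by $uv=0$, then the Cartier divisors of length $2$ supported at $x$ are given by $u+bv=0$ with $b\in\k^*$.

The tangent space at $(C,Z_\bullet)$ to the fiber of $\tau$ consists of the sections of $N_C$ vanishing on all $Z_i$. Let
$K(C,Z_\bullet)$ be the subspace tangent to the fiber of $\al$. Its dimension is upper semicontinuous on $\XX_n$.

\begin{lem}\label{tangent-lem}
Let $(C,Z_\bullet)\in\XX_n$, where every $Z_i$ is a Cartier divisor on $C$. Set $Z=\sum Z_i$, and let $S$ be the set of nodes in the support of $Z$.

\noindent
(i) The point $(C,Z_\bullet)$ lies in the closure of $\XX_n^\circ$.

\noindent
(ii) One has $K(C,Z_\bullet)\sub H^0(C,N_C^S(-Z))$, with equality if $|S|=n-1$.
\end{lem}

\Pf. (i) The nodes of $C$ can be smoothed independently in $\HH$. If $Z_i$ is given by $u+bv=0$, smooth the node as $uv=b\eps^2$.
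On this family the equation $u+bv=2b\eps$ defines a flat family of divisors. For $\eps\neq 0$ it is twice the point $(b\eps,\eps)$.

\noindent
(ii) After trivializing the lines $\LL|_{Z_i}$, the subspace $K(C,Z_\bullet)\sub H^0(N_C(-Z))$ is defined by the equations $d(\de_i/\de_n)=0$, $i<n$.
Suppose $Z_i$ is supported at a node $x$. Then $\de_i=0$, so the $i$th equation is $d\de_i=0$. Choose formal coordinates
$u,v,w_1,\ldots,w_{g-3}$ on $\P$ in which $C$ is given by $uv=w_1=\ldots=w_{g-3}=0$. A section of $N_C(-Z)$ gives a deformation
$$uv+\eps(u+bv)f=0,\qquad w_j+\eps(u+bv)f_j=0\qquad(\eps^2=0).$$
The Jacobian determinant at $x$, with respect to the coordinates $(u+bv,w_\bullet)$ on $T_x\P/T_x\ell$, is $\eps f(x)$.
Finally, $f(x)$ is the value of $t_x$ on our section, viewed as a section of $N_C\ot\OO(-Z)$.
\ed

\section{Twists of the normal bundle}\label{normal-sec}

\subsection{A reducible canonical curve}

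Let $E\sub\P$ be a generic elliptic normal curve, of degree $g$, and let $\Ga=E\cap H$ be a generic hyperplane section.
Let $R\sub H$ be a generic rational normal curve, of degree $g-2$, passing through $\Ga$. Then $C_0=E\cup R$ is a canonical curve whose nodes are the $g$
points of $\Ga$ (see \cite[Sec.\ 3]{CLV}). Set $N=N_{C_0}$, $F_E=N|_E$ and $F_R=N|_R$. For $S\sub\Ga$ let $F_E^S\sub F_E$ and
$F_R^S\sub F_R$ be the common kernels of the maps $t_x$, $x\in S$. Then $F_E^\Ga=N_E$ and $F_R^\Ga=N_R$ (see \cite[Cor.\ 3.2]{HH}).
We use the following known facts.

\begin{thm}\label{known-thm}
(i) {\rm (\cite[Lem.\ 5.8, Prop.\ 13.7]{LV}; see \cite[Lem.\ 3.1]{CLV})} One has $F_R\simeq\OO(g+1)^{\oplus(g-2)}$ for odd $g$, and
$F_R\simeq\OO(g)\oplus\OO(g+1)^{\oplus(g-4)}\oplus\OO(g+2)$ for even $g$.

\noindent
(ii) {\rm (\cite[Thm.\ 4.1]{CLV})} For $g\ne 4,6$ the bundle $F_E$ is semistable of slope $g+3+\frac{6}{g-2}$.

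\noindent
(iii) {\rm (\cite[Thm.\ 4.1]{EL})} The bundle $N_E$ is semistable of slope $g+2+\frac{4}{g-2}$.
\end{thm}

The papers \cite{LV} and \cite{CLV} work in arbitrary characteristic. For (iii) in positive characteristic one can argue as follows.
The group scheme $E[g]$ acts on $(\P,E)$, so $N_E$ is the pullback of a bundle $N'$ of degree $1$ under the multiplication by $g$. Since $N_E$ is ample,
all nonzero quotient bundles of $N'$ have positive degree, so $N'$ is stable. Pullback by an isogeny of elliptic curves preserves semistability (see \cite{Oda}).

\begin{lem}\label{elliptic-lem}
Let $F$ be a vector bundle on $E$, and let $\xi\in\Pic^0(E)$ be generic.

\noindent
(i) If $F$ is semistable of slope $\le 0$, or contains with colength $\le 1$ a semistable bundle of negative slope, then $H^0(F\ot\xi)=0$.

\noindent
(ii) Suppose $F$ has colength $\le 1$ in a bundle which contains a semistable bundle of the same rank and of positive slope. Then $H^1(F\ot\xi)=0$.
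\end{lem}

\Pf. Degrees are integers. Hence in (i) all subbundles of $F$ have degree $\le 0$, and in (ii) all quotient bundles of $F$ have degree $\ge 0$.
So the Harder--Narasimhan slopes of $F$ are $\le 0$ (resp., $\ge 0$). It remains to recall that a semistable bundle of degree $0$ on $E$ is an iterated
extension of line bundles of degree $0$ (see \cite{Atiyah}).
\ed

\begin{prop}\label{vanishing-prop}
Let $M$ be a generic line bundle on $C_0$ of degree $g+2$ on $E$ and of degree $r-2$ on $R$.

\noindent
(i) If $r\ge 7$ and $g\ge 7$, or if $r=6$ and $g\ge 9$, then $H^0(N\ot M^{-1})=0$.

\noindent
(ii) Let $r=5$ and $g\ge 7$. For every $s\le 6$ there is $S\sub\Ga$ with $|S|=s$ and $H^1(N^S\ot M^{-1})=0$. For $s=6$ one also has $H^0(N^S\ot M^{-1})=0$.

\noindent
(iii) If $r\le 4$, or if $r=g=5$, then $H^1(N^S\ot M^{-1})=0$ for every proper subset $S\sub\Ga$.
\end{prop}

\Pf. We degenerate the gluing data of $M$. Let $M_E$ and $M_R$ be the restrictions of $M$, with trivialized fibers over $\Ga$. For $x\in\Ga$ let
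$N_x^S\sub N|_x$ be the kernel of $t_x$ if $x\in S$, and the whole fiber otherwise. Then $N^S\ot M^{-1}$ is the kernel of a map
$$(F_E^S\ot M_E^{-1})\oplus(F_R^S\ot M_R^{-1})\to\bigoplus_{x\in\Ga}N_x^S,\qquad(\si,\si')\mapsto\bigl(a_x\si(x)-b_x\si'(x)\bigr)_x,$$
with $a_x,b_x\in\k^*$. Here the values are taken in $N|_x$. This map is surjective for all $(a_x:b_x)\in\P^1$, so the kernels form a flat family over
$(\P^1)^\Ga$. By semicontinuity, it is enough to prove each vanishing for one member of this family, with generic $M_E$.

Choose disjoint subsets $\Ga_E,\Ga_R\sub\Ga$. Set $b_x=0$ for $x\in\Ga_E$, $a_x=0$ for $x\in\Ga_R$, and $a_x=b_x=1$ at the other nodes. The corresponding kernel consists of pairs
$(\si,\si')$ of sections of
$$G_E=F_E^{S\setminus\Ga_E}(-\Ga_E)\ot M_E^{-1}\quad\text{and}\quad G_R=F_R^{S\setminus\Ga_R}(-\Ga_R)\ot M_R^{-1}$$
that agree at the other nodes. We call these nodes {\it glued}. There will be at most one of them.

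\medskip

\noindent
(i) Here $S=\emptyset$. For $r\ge 7$ take $\Ga_R=\Ga\setminus\Ga_E$, where $|\Ga_E|=2$ if $g\ge 8$ and $|\Ga_E|=3$ if $g=7$. By Theorem \ref{known-thm},
$G_E$ is semistable of slope $\le 0$, and all summands of $G_R$ have degree $\le 6-r<0$. So neither bundle has sections.

For $r=6$ and $g\ge 9$ take $|\Ga_E|=1$ and $|\Ga_R|=g-2$, with one glued node $x$. The summands of $G_R$ have degree $\le 0$, and at most one has degree $0$.
So $H^0(G_R)$ maps isomorphically onto a subspace $U\sub N|_x$ of dimension $\le 1$. The subsheaf of $G_E$ defined by $\si(x)\in U$ contains $G_E(-x)$ with
colength $\le 1$. The latter bundle is semistable of slope $\frac{6}{g-2}-1<0$. By Lemma \ref{elliptic-lem}(i), every global section of the kernel has $\si=0$, and hence $\si'=0$.

\medskip

\noindent
(ii) First let $S=\emptyset$, $|\Ga_E|=1$ and $|\Ga_R|=g-2$, with one glued node $x$. The summands of $G_R$ have degree $\ge -1$, and at most one has degree $-1$.
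So $H^1(G_R)=0$, and the image $U$ of $H^0(G_R)$ in $N|_x$ has codimension $\le 1$. The bundle $G_E$ is semistable of slope $\frac{6}{g-2}>0$.
By Lemma \ref{elliptic-lem}(ii), the kernel of $G_E\to N|_x/U$ has no $H^1$. Hence $H^1(G_E)=0$ and the map $H^0(G_E)\oplus H^0(G_R)\to N|_x$ is surjective. This proves that
$H^1(N\ot M^{-1})=0$. By \eqref{chi-eq}, $h^0(N\ot M^{-1})=6$.

Next let $S=\Ga$, $\Ga_E=\{x\}$ and $\Ga_R=\Ga\setminus\{x\}$. For odd $g$ the node $x$ is arbitrary. For even $g$ we choose $x$ so that $t_x$ is nonzero on the summand
$\OO(g+2)\sub F_R$. This is possible, since $\OO(g+2)$ has no nonzero maps to $N_R\simeq\OO(g)^{\oplus(g-3)}\oplus\OO(g-2)$. In both cases
$G_R\simeq F_R^{\{x\}}\ot\OO_{\P^1}(-g-2)$ has no sections. The bundle $G_E$ contains $N_E(-x)\ot M_E^{-1}$ with colength $1$. The latter bundle is semistable of slope
$\frac{4}{g-2}-1<0$. So $H^0(G_E)=0$, and we get $H^0(N^\Ga\ot M^{-1})=0$.

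Thus the functionals $t_x$, $x\in\Ga$, span the dual of the $6$-dimensional space $H^0(N\ot M^{-1})$. Any $S$ for which $(t_x)_{x\in S}$ are linearly independent has the required properties.

\medskip

\noindent
(iii) We may enlarge $S$ and assume that $S=\Ga\setminus\{x\}$. Take $\Ga_R=S$. If $r\le 4$, let $\Ga_E=\emptyset$, so that $x$ is glued. Again the summands of $G_R$ have degree $\ge -1$,
and at most one has degree $-1$. The bundle $G_E$ contains $N_E\ot M_E^{-1}$, which is semistable of slope $\frac{4}{g-2}>0$. We conclude as in the first paragraph of (ii).

If $r=g=5$, let $\Ga_E=\{x\}$. Then $G_R\simeq\OO(-1)^{\oplus 3}$, and $G_E$ contains $N_E(-x)\ot M_E^{-1}$, which is semistable of slope $1/3$. So neither bundle has $H^1$.
\ed

\subsection{Degeneration argument}

Twisting by a component of the special fiber gives a limit line bundle whose gluing data depend on the direction of smoothing. This is familiar from the theory of limit
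canonical systems (see \cite{EM}). We use it to obtain a generic $M$ from very special divisors.

\begin{lem}\label{limit-lem}
Let $M$ be as in Proposition \ref{vanishing-prop}. Let $S\sub\Ga$ be a proper subset, and let $m_1,\ldots,m_l$, $l\ge 0$, be positive integers with $2|S|+2+\sum m_j=g+r$.
Then over some algebraically closed extension of $\k$ there exist a canonical curve $C$, whose nodes are indexed by $S$, and a divisor
$$Z=\sum_{x\in S}Z_x+2p+\sum_j m_jq_j,$$
such that
$$h^i(C,N_C^S(-Z))\le h^i(C_0,N^S\ot M^{-1})\quad\text{for } i=0,1.$$
Here $Z_x$ is a Cartier divisor of length $2$ supported at the node $x$, and $p,q_1,\ldots,q_l$ are distinct smooth points.
\end{lem}

\Pf. Choose $p\in E\setminus\Ga$ with $M_E\simeq\OO_E(\Ga+2p)$, and choose distinct points $q_j\in R\setminus\Ga$. Fix local coordinates $u$ on $E$ and $v$ on $R$ at each node.
Let $\CC$ be a deformation of $C_0$ over $\k[[t]]$ given by $uv=0$ at $x\in S$ and by $uv=c_xt$ at $x\notin S$. The constants $c_x\in\k^*$ can be prescribed arbitrarily.
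Extend $p$ and the $q_j$ to sections, and extend the embedding of $C_0$ to a canonical embedding of $\CC$.

The normalization $\wt{\CC}$ is a regular surface. Its special fiber $\wt{C}_0$ consists of $E$ and $R$ glued along $\Ga\setminus S$. It has two sections $x',x''$ lying over each $x\in S$. Set
$$\wt{\MM}=\OO_{\wt{\CC}}\Bigl(2p+\sum_j m_jq_j+\sum_{x\in S}(x'+x'')+R\Bigr).$$
The restriction of $\wt{\MM}$ to $E$ is $M_E$. Its degree on $R$ is $\sum m_j+|S|-(g-|S|)=r-2$.

Near $x\notin S$ the bundle $\OO(R)$ is generated by $1/u$. Under the isomorphism $\OO(R)\simeq\OO(-E)$, given by the multiplication by $t$, this generator becomes $v/c_x$.
So, as $c_x$ varies, the gluing of $\wt{\MM}|_{\wt{C}_0}$ at $x$ takes all possible values. Choose the $c_x$ so that $\wt{\MM}|_{\wt{C}_0}$ is the pullback of $M$.
Then glue the restrictions of $\wt{\MM}$ to $x'$ and $x''$, for each $x\in S$, so as to get a line bundle $\MM$ on $\CC$ with $\MM|_{C_0}\simeq M$.

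Let $C$ be the geometric generic fiber of $\CC$. For any choice of the divisors $Z_x=\{u+b_xv=0\}$, the bundles $\OO_C(Z)$ and $\MM|_C$ have the same pullback to the normalization of $C$.
As $b_x$ varies, the gluing of $\OO_C(Z)$ at $x$ takes all possible values. So $\OO_C(Z)\simeq\MM|_C$ for suitable $b_x$. The nodes in $S$ persist in $\CC$, so the sheaves
$N^S\ot\MM^{-1}$ on the fibers form a flat family. The assertion follows by semicontinuity.
\ed

\subsection{Generic ranks}\label{rank-sec}

\begin{prop}\label{rank-prop}
Let $C$ be a generic smooth canonical curve, and let all the points below be generic.

\noindent
(i) Let $Z=2p+\sum m_jq_j$ with $m_j>0$. If $\deg Z\ge g+7$ and $g\ge 7$, or if $\deg Z=g+6$ and $g\ge 9$, then $H^0(N_C(-Z))=0$.

\noindent
(ii) If $g=8$ then $H^0(N_C(-2p_1-\ldots-2p_7))=0$.

\noindent
(iii) If $2n=g+5$ and $g\ge 9$ then $K(C,2p_1,\ldots,2p_n)=0$.

\noindent
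(iv) If $2n=g+4$ and $g\ge 10$ then no nonzero element of $K(C,2p_1,\ldots,2p_n)$ vanishes at a given generic point $q$.

\noindent
(v) If $2n\le g+4$, or if $2n=g+5$ and $g\le 9$, then $\al_{g,n}$ is generically smooth.
\end{prop}

\Pf. All these conditions are open, so it is enough to check them at one point, defined over an extension of $\k$. By Lemma \ref{tangent-lem}(i), this point may have some of the $Z_i$ at nodes.

\noindent
(i) Apply Proposition \ref{vanishing-prop}(i) and Lemma \ref{limit-lem} with $S=\emptyset$.

\noindent
(ii) By \cite[Thm.\ 1.4]{LV}, the bundle $N_C$ satisfies interpolation: its twist by minus a generic effective divisor of any degree has either no $H^0$ or no $H^1$.
In degree $14$ the Euler characteristic \eqref{chi-eq} is zero. Hence the line bundles $L\in\Pic^{14}(C)$ with $H^0(N_C\ot L^{-1})\ne0$ form the support of a divisor. Since $N_C$ has rank $6$,
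this divisor has class $6\theta$. Its pullback under the doubling map $\Pic^7(C)\to\Pic^{14}(C)$ has class $24\theta$ and is invariant under $2$-torsion. If the assertion were false, this pullback would contain the theta
divisor $W_7$, and hence $2^{16}$ distinct translates of it. This is impossible.

\noindent
(iii), (iv) In both cases $n\ge 7$. Take $r=5$ and $S$ as in Proposition \ref{vanishing-prop}(ii), with $|S|=6$. Apply Lemma \ref{limit-lem} with $n-7$ multiplicities equal to $2$ and, in case (iv), one more
multiplicity equal to $1$. We get a point $(C,Z_\bullet)\in\XX_n$ with $Z_n=2p$ and, in case (iv), a smooth point $q$. By Lemma \ref{tangent-lem}(ii), the space in question is contained in $H^0(N_C^S(-Z))=0$.

\noindent
(v) Here either $r=2n-g\le 4$, or $(g,n)$ is one of $(5,5)$, $(7,6)$, $(9,7)$. By Proposition \ref{vanishing-prop}(ii),(iii), there is $S$ with $|S|=n-1$ and $H^1(N^S\ot M^{-1})=0$. Apply Lemma \ref{limit-lem} with $l=0$.
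By Lemma \ref{tangent-lem}(ii) and \eqref{dim-eq}, at the resulting point
$$\dim K(C,Z_\bullet)=\chi(N_C(-Z))-(n-1)=\dim\XX_n^\circ-\dim\PP_n.$$
So the tangent map to $\al_{g,n}$ is generically surjective.
\ed

\noindent
{\it Proof of Theorems \ref{alpha-thm}(i) and \ref{tau-thm}(i)}. By Proposition \ref{rank-prop}(i),(ii), the map $\tau_{g,n}$ is generically unramified for $2n\ge g+6$, $g\ge 7$. In all other cases its fibers have positive dimension
by \eqref{dim-eq}. This proves Theorem \ref{tau-thm}(i). In the same range $\al_{g,n}$ is generically unramified as well. Proposition \ref{rank-prop}(iii),(v) covers the case $2n\le g+5$. The only remaining pair is $(g,n)=(6,6)$,
which is treated in Proposition \ref{six-prop} below.
\ed

\section{Reconstruction of the curve}\label{recon-sec}

\subsection{Sliding a marked point}

\begin{prop}\label{envelope-prop}
Let $\varphi$ be either $\tau_{g,n}$ with $2n\ge g+7$ and $g\ge 8$, or $\al_{g,n}$ with $2n=g+6$ and $g\ge 10$. Then $\varphi$ is birational onto its image.
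\end{prop}

\Pf. Let $\varphi'$ be the corresponding map $\tau_{g,n-1}$ or $\al_{g,n-1}$, formed using the points $p_2,\ldots,p_n$. For a curve $C'$ containing $Z_2,\ldots,Z_n$, let $K'\sub H^0(N_{C'})$ be the tangent space to the fiber of $\varphi'$.
For generic $(C',p_1,\ldots,p_n)$, and for every ordering of the points, we have
\begin{equation}\label{two-vanishings-eq}
K'\cap H^0(N_{C'}(-p_1))=0,\qquad H^0(N_{C'}(-3p_2-\ldots-3p_n))=0.
\end{equation}
Indeed, for $\al$ the first equality is Proposition \ref{rank-prop}(iv). For $\tau$ it is Proposition \ref{rank-prop}(i), since either $2n-1\ge g+7$, or $2n-1=g+6$ and $g\ge 9$.
The second equality follows from Proposition \ref{rank-prop}(i) applied to the smaller divisor $2p_2+3p_3+\ldots+3p_n$, which has degree $3n-4\ge g+7$.

We know that $\varphi$ is generically unramified. So it is finite and \'etale over a dense open subset of its image. Shrink this subset so that \eqref{two-vanishings-eq} holds at all points lying over it.
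Suppose the degree is greater than $1$. Then the fibered square of this covering has a component $\YY$ other than the diagonal, and $\YY$ is \'etale over both factors.
A point of $\YY$ gives two distinct smooth curves $C$ and $C'$, containing the same $Z_i=2p_i$ and having the same value of $\varphi$.
Let $e_i\ge 2$ be the length of $C\cap C'$ at $p_i$. After shrinking $\YY$ and renumbering, we may assume that the $e_i$ are constant on $\YY$ and that $e_1$ is the smallest of them.

Fix a point of $\YY$ and a formal parameter $z$ on $C$ at $p_1$. Keep $C,p_2,\ldots,p_n$ fixed and move the first point to $z=s$, over $\k[[s]]$. This arc lifts to $\YY$. We get a family of curves $C'_s$ with $C'_0=C'$,
which lies in one fiber of $\varphi'$ and contains the subscheme $(z-s)^2=0$ of $C$. The family is not constant, since otherwise $C'$ would contain $C$.
Let $m\ge 1$ be the first order at which it is nontrivial. The term of order $m$ is a nonzero element $\xi\in K'$.

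Suppose $e_1\ge 3$. Then for every $i\ge 2$ the family $C'_s$ contains the constant subscheme $3p_i$. So $\xi$ vanishes on $3p_2+\ldots+3p_n$, contrary to \eqref{two-vanishings-eq}.

Suppose $e_1=2$. Write the vector of local equations of $C'_s$ at $p_1$ as $f_0+s^mf_1+\ldots$, so that $f_1|_{C'}$ represents $\xi$. Its restriction to $C$ is a vector of power series
$$y(z,s)=y_0(z)+s^my_1(z)+\ldots,\qquad y_0(z)=cz^2+\ldots,\quad c\neq 0,$$
divisible by $(z-s)^2$. The identity $\partial_zy(s,s)=0$ reads $2cs+s^my_1'(0)\equiv 0\bmod s^2$. Since $2c\ne 0$, it forces $m=1$.
Now the identity $y(s,s)=0$ gives $y_1(0)=0$. Thus $\xi$ vanishes at $p_1$, again contrary to \eqref{two-vanishings-eq}.
\ed

\subsection{Genus $7$}

We recall some facts about spinors (see \cite{Mukai7}). Let $Q$ be a $10$-dimensional space with a nondegenerate symmetric form $\lan\cdot,\cdot\ran$, and let $\Si=\Si^+\oplus\Si^-$ be the spinor module.
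It carries a bilinear form $\beta$ with $\beta(vx,y)=\pm\beta(x,vy)$ for $v\in Q$. The formula $\lan q(x),v\ran=\beta(vx,x)$ defines a quadratic map $q:\Si^+\to Q$, which satisfies
\begin{equation}\label{spinor-eq}
q(x)\cdot x=0,\qquad\lan q(x),q(x)\ran=0.
\end{equation}
The equations $q=0$ define the spinor tenfold in $\P(\Si^+)$. By Mukai's theorem \cite{Mukai7}, a smooth canonical curve of genus $7$ with no $g^1_4$ is a transversal section of this tenfold by $\P(\La)$, where $\La\sub\Si^+$ has dimension $7$.
Moreover, the ten components of $q$ remain linearly independent on $\La$.

\begin{prop}\label{seven-prop}
The map $\tau_{7,7}$ is birational onto its image.
\end{prop}

\Pf. The map is generically unramified. So it is enough to show that two smooth canonical curves $C$ and $C'$ containing the same $Z=2p_1+\ldots+2p_7$ coincide, provided both pointed curves are generic.
Identify $\P$ with $\P(\La)$ so that $C'$ is given by $q=0$, and suppose $C\ne C'$.

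The line bundle $L=\om_C^2(-Z)$ is generic of degree $10$. Hence it is nonspecial and embeds $C$ in $\P^3$. The image lies on no quadric, since a smooth curve of degree $10$ and genus $7$ on a quadric is hyperelliptic.
Let $T\sub Q$ be the span of the vectors $q(x)$, $[x]\in C$, and let $c=\dim T\ge 1$. Since $q$ vanishes on $Z$, we get an embedding $T^*\sub H^0(C,L)$. So $c\le 4$.
The second identity in \eqref{spinor-eq} and the absence of quadrics show that $T$ is isotropic.

Hence $\Si$ is a free module over the exterior algebra of $T$. Set $F^j=(\bigwedge^jT)\cdot\Si$. Then $F^j/F^{j+1}\simeq\bigwedge^jT\ot\Si/F^1$, and $\beta(F^a,F^b)=0$ for $a+b>c$.
Let $j$ be maximal with $\La\sub F^j$. For nonzero $v\in T$ the quadric $\beta(vx,x)$ does not vanish on $\La$. Therefore $2j+1\le c$, and so $j\le 1$.

Consider the nonzero linear map $\pi:\La\to\bigwedge^jT\ot\Si/F^1$. By \eqref{spinor-eq}, we have $q(x)\wedge\pi(x)=0$ for $[x]\in C$. Both $q(x)$ and $\pi(x)$ are nonzero at a generic point of $C$, so $j\ne 0$.
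Thus $j=1$ and $c\ge 3$. A suitable component of $\pi$ is then a nonzero linear map $\La\to T$ which is proportional to $q$ along $C$. In other words, the map $C\to\P(T)$ given by $T^*\sub H^0(C,L)$ is also given by a subsystem of $|\om_C|$.
So $L(-B)$ is special, where $B$ is the base divisor of $T^*$.

On the other hand, $h^0(L(-B))\ge c\ge 3$ and $L$ is very ample. Hence $\deg B\le 1$ and $h^0(L(-B))=4-\deg B$. So $L(-B)$ is nonspecial, which is a contradiction.
\ed

\subsection{Genus $6$}

In characteristic zero the next result is the case $g=6$ of \cite[Thm.\ 3.2.1]{FP}.

\begin{prop}\label{six-prop}
The map $\al_{6,6}$ is birational onto its image.
\end{prop}

\Pf. A generic canonical curve of genus $6$ is a quadric section of a smooth quintic del Pezzo surface $X\sub\P^5$ (see \cite{Mukai6}). The surface is defined by the vector $q$ of the five Pfaffians of a skew-symmetric
$5\times5$ matrix $\Phi=(\phi_{ij})$ of linear forms. We have $\Phi q=0$, and $N_X$ is the kernel of $\Phi:\OO_X(2)^{\oplus5}\to\OO_X(3)^{\oplus5}$. The Pfaffians are linearly independent. Hence in no basis does $\Phi$ have a zero
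row or a zero diagonal $3\times 3$ block.

\medskip

\noindent
{\bf Step 1}. Let $(C,p_1,\ldots,p_6)$ be a generic pointed curve, canonically embedded in $\P^5$ in any way, and let $Z=2p_1+\ldots+2p_6$. Then $L=\om_C^2(-Z)$ is generic of degree $8$. So it is nonspecial and base point free, with $h^0(L)=3$.
We claim that a vector $y\in H^0(C,L)^{\oplus 5}$ with $\Phi y=0$ is zero.

Otherwise, after a change of basis, $y=(y_1,\ldots,y_c,0,\ldots,0)$, where the $y_i$ are linearly independent and $1\le c\le 3$. If $c=1$ then $\Phi$ has a zero row.
If $c=3$ then $(y_1,y_2,y_3)$ is proportional on $C$ to the nonzero vector $(\phi_{23},-\phi_{13},\phi_{12})$, so $L$ is special.

Let $c=2$. Then $\phi_{12}=0$. Let $B$ be the base divisor of the pencil $\lan y_1,y_2\ran$, and let $L'=L(-B)$. For $j=3,4,5$ we have $(\phi_{j1},\phi_{j2})=h_j\cdot(y_2,-y_1)$ with $h_j\in H^0(\om_C\ot L'^{-1})$.
The $h_j$ are linearly independent, since otherwise $\Phi$ would have a zero diagonal $3\times3$ block in some basis. So $h^0(L')\ge 2$ and $h^1(L')\ge 3$. By the Brill--Noether theorem, $L'$ is one of finitely many line bundles of degree $4$.
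Then $L=L'(B)$ lies in a $4$-dimensional subvariety of $\Pic^8(C)$, so it is not generic. This proves the claim.

\medskip

\noindent
{\bf Step 2}. Suppose two generic pointed curves $C$ and $C'$ contain the same $Z$, and let $X$ be the surface containing $C'$. Step 1 applied to $y=q|_C$ shows that $C\sub X$.
Since $C$ lies on six independent quadrics and has degree $10$, it is a quadric section of $X$. So $C$ and $C'$ both belong to $\P(U)$, where $U\sub H^0(X,\OO(2))$ is the space of sections vanishing on $Z$.
Step 1 applied to $C'$ gives $H^0(N_X|_{C'}(-Z))=0$. Hence the tangent space to the fiber of $\tau$ at $C'$ is the tangent space to $\P(U)$.

For the curve $F=0$, where $F\in U$, normalize the isomorphism $\om\simeq\OO(1)$ by adjunction on $X$. Then $\de_i$ is the differential $dF(p_i)$, up to a nonzero factor independent of $F$.
So on $\P(U)$ the map $\al$ is given by the linear map $F\mapsto(dF(p_i))_i$. It remains to show that this linear map is injective.

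The points $p_i$ are generic on $X$, which is the blow-up of $\P^2$ at four points. So a nonzero element of the kernel would give a plane sextic singular at ten generic points. Consider the smooth cubic through nine of them.
The sextic contains it, since twice the sum of the nine points is not linearly equivalent to $\OO(6)$ on the cubic. The residual cubic passes through the same nine points. So the sextic is the double cubic, which misses the tenth point.
\ed

\subsection{End of the proofs}

\noindent
{\it Proof of Theorems \ref{alpha-thm}(ii) and \ref{tau-thm}(ii)}. If $2n\ge g+7$ then either $g\ge 8$ or $n=g=7$. So $\tau_{g,n}$ is birational onto its image by Propositions \ref{envelope-prop} and \ref{seven-prop}.
Since $\tau_{g,n}$ factors through $\al_{g,n}$, the same is true of $\al_{g,n}$. If $2n=g+6$ then $g$ is even and $g\ge 6$. For $g\ge 10$ we use Proposition \ref{envelope-prop}, and for $g=6$ we use Proposition \ref{six-prop}.
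\ed

\begin{rem}\label{open-rem}
The generically finite maps whose degree we have not determined are $\al_{g,n}$ with $2n=g+5$ and $g\ge 9$, the map $\al_{8,7}$, and $\tau_{g,n}$ with $2n=g+6$ and $g\ge 8$.
In these cases the first space in \eqref{two-vanishings-eq} is nonzero by Riemann--Roch, so the proof of Proposition \ref{envelope-prop} does not apply.
Two of these maps, $\al_{9,7}$ and $\tau_{8,7}$, are also dominant.
\end{rem}

\end{document}
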